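\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}
\hypersetup{hidelinks,hypertexnames=false}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}

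\title{Leading Kazhdan--Lusztig coefficients in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A maximal chain in a Bruhat interval $[x,w]$ of a symmetric group factors $x^{-1}w$ into transpositions. When the factorization is transitive, it has a genus. Zeng, Hasan, Yang, Meng and Kvinge conjectured that the $0$--$1$ conjecture for the leading Kazhdan--Lusztig coefficient $\mu(x,w)$, which is false in general, holds in genus zero. We disprove this conjecture and show that no bound can replace it: every positive integer is the leading coefficient of an uncompressible interval of genus zero.

There are counterexamples in $S_m$ for every $m\geq12$, and the coefficient can grow exponentially with $m$ even when the Kazhdan--Lusztig variety is toric. These statements follow from a closed formula for the Kazhdan--Lusztig polynomials of a family of intervals that includes the Kashiwara--Saito interval. In this family, $\mu(x,w)$ counts the solutions of a knapsack problem. No computer calculation is needed.
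\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S_m$ be the symmetric group on $m$ letters, with length function $\ell$ and Bruhat order $\leq$.
For $x<w$ in $S_m$, write $P_{x,w}(q)$ for the Kazhdan--Lusztig polynomial \cite{KL79}, and set $d=\ell(w)-\ell(x)$.
The degree of $P_{x,w}(q)$ is at most $(d-1)/2$.
For odd $d$, the \emph{leading coefficient} is
\[
\mu(x,w):=[q^{(d-1)/2}]\,P_{x,w}(q).
\]
These integers are the edge weights of the Kazhdan--Lusztig graph of $S_m$.
They are also the dimensions of the first extension groups between simple modules in the principal block of category $\mathcal O$.

The \emph{$0$--$1$ conjecture} asserted that $\mu(x,w)\leq1$ in every symmetric group.
It holds for $m\leq9$, but McLarnan and Warrington \cite{MW} found the value $4$ in $S_{10}$ and the value $5$ in $S_{16}$.
Warrington \cite{War} later computed all the values that occur in $S_{10}$ and $S_{11}$.
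By a theorem of Polo \cite{Polo}, every polynomial with nonnegative integer coefficients and constant term one is a Kazhdan--Lusztig polynomial. That theorem does not let us prescribe $d$, so it does not determine the possible values of $\mu$.

The bound $\mu(x,w)\leq1$ does hold under various additional hypotheses.
It is known for Grassmannian Schubert varieties \cite{LS}, for Deodhar elements $w$ \cite{Jones}, for fully commutative elements $x$ \cite{Green}, and when Lusztig's $a$-function satisfies $a(x)<a(w)$ \cite{Xi}.
This paper concerns a proposed hypothesis of a different kind, which is a planarity condition on the interval $[x,w]$.

\subsection{The genus of a Bruhat interval}

The \emph{transposition graph} of $[x,w]$ has vertices $1,\ldots,m$.
It has an edge $\{a,b\}$ whenever $[x,w]$ contains a covering relation $v<v\cdot(a\,b)$.
Suppose that this graph is connected.
Then every maximal chain factors $x^{-1}w$ into $d$ transpositions that generate a transitive group (Lemma~\ref{lem:chains}).
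Such a factorization defines a connected branched cover of the sphere.
If $x^{-1}w$ has $c$ cycles, fixed points included, then the Riemann--Hurwitz formula gives the genus of this cover as
\[
g(x,w):=\frac{d-m-c+2}{2}.
\]
We call $g(x,w)$ the \emph{genus} of the interval.

The interval is \emph{uncompressible} if no common entry of $x$ and $w$ can be deleted by the compression of \cite{MW,War}; we recall the precise condition in Subsection~\ref{ss:notation}.
It is automatically satisfied when $x(a)\neq w(a)$ for all $a$.
Zeng, Hasan, Yang, Meng and Kvinge proposed the following.

\begin{conjecture}[{\cite[Conjecture~B.6.1]{ZHYMK}}]
Let $[x,w]$ be an uncompressible interval of odd length in a symmetric group, with connected transposition graph.
If $g(x,w)=0$, then $\mu(x,w)\leq1$.
\end{conjecture}

For brevity, an \emph{interval of genus zero} will mean an uncompressible interval with connected transposition graph and $g(x,w)=0$.
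We determine the set of values of $\mu$ on such intervals.

\subsection{A family of intervals}\label{ss:family}

A \emph{datum} is a tuple $(p,r;n_1,\ldots,n_k)$ of integers with $p,r,k\geq1$ and $n_l\geq2$ for all $l$.
Set
\[
N_l=n_1+\cdots+n_l\quad(0\leq l\leq k),\qquad N=N_k,\qquad m=p+N+r.
\]
We divide the positions $1,\ldots,m$ into three blocks of sizes $p$, $N$ and $r$.
In one-line notation, define
\begin{equation}\label{eq:xw}
\begin{aligned}
x&=(\,p,\ldots,1\mid p+N,\ldots,p+1\mid m,\ldots,p+N+1\,),\\
w'&=(\,p+N,\ p,\ldots,2\mid m,\ p+N-1,\ldots,p+2,\ 1\mid m-1,\ldots,p+N+1,\ p+1\,),\\
w&=w'\,s_{p+N_1}s_{p+N_2}\cdots s_{p+N_{k-1}}.
\end{aligned}
\end{equation}
Here $s_i=(i\ \,i+1)$, and each ellipsis denotes a decreasing run of consecutive integers.
The three runs in $w'$ have lengths $p-1$, $N-2$ and $r-1$, and they may be empty.
Thus $x$ is the longest element of $S_p\times S_N\times S_r$, and $w$ is obtained from $w'$ by exchanging $k-1$ disjoint pairs of adjacent entries in the middle run.

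Write $[n]=1+q+\cdots+q^{n-1}$, and define integers $F_j$, for $j\in\mathbb Z$, by
\begin{equation}\label{eq:F}
F(q)=\sum_jF_jq^j:=[p]\,[r]\prod_{l=1}^k\big(1+q^{n_l-1}\big).
\end{equation}

\begin{mainthm}[Proposition~\ref{prop:genus} and Theorem~\ref{thm:KL}]\label{thm:A}
For every datum, $[x,w]$ is an interval of genus zero and of length $d=2N+p+r-k-2$.
If $p,r\leq k$, then
\[
P_{x,w}(q)=\sum_{0\leq j<d/2}(F_j-F_{d-j})\,q^j.
\]
\end{mainthm}

For the datum $(2,2;2,2)$, we have $x=21654387$ and $w=62845173$.
This is the pair in which Kashiwara and Saito \cite{KS} found a reducible characteristic cycle; see also \cite{Wil}.
Its length is even, so it has no bearing on the conjecture.
The counterexamples begin at $k=3$.

To prove the formula, we identify the transversal slice at $x$ to the Schubert variety of $w$ with a variety of pairs of matrices of rank at most one.
Choosing a line containing the rows of the first matrix and a line containing the columns of the second gives a partial resolution of the slice.
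It is a bundle over $\PP^{p-1}\times\PP^{r-1}$ whose fiber is a product of quadric cones, and $F(q)$ is the stalk at the origin of the direct image of its intersection complex.
A dimension count, in the spirit of Zelevinsky's small resolutions \cite{Zel}, shows that all the extra summands of this direct image are supported at the origin.
Verdier duality then determines them.

\subsection{Leading coefficients}

The length $d$ is odd exactly when $p+r-k$ is odd.
In that case the top coefficient in Theorem~\ref{thm:A} has a simple description.

\begin{mainthm}[Theorem~\ref{thm:mu}]\label{thm:B}
Suppose that $p,r\leq k$ and that $p+r-k=2e+1$ for an integer $e$. Then
\[
\mu(x,w)=\#\Big\{L\subseteq\{1,\ldots,k\}:\sum_{l\in L}(n_l-1)\leq e\Big\}.
\]
\end{mainthm}

For example, the datum $(3,3;2,2,2)$ gives the permutations
\begin{equation}\label{eq:S12}
x=(3,2,1,9,8,7,6,5,4,12,11,10),\qquad
w=(9,3,2,12,7,8,5,6,1,11,10,4)
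\end{equation}
in $S_{12}$. They satisfy $d=13$, $c=3$, $g(x,w)=0$ and $\mu(x,w)=4$.
Varying the datum gives our main result.

\begin{maincor}\label{cor:C}
The conjecture is false. More precisely, the following hold.
\begin{enumerate}
\item Every positive integer is the leading coefficient of an interval of genus zero.
\item For every $m\geq12$, the group $S_m$ contains an interval of genus zero with $\mu(x,w)\geq3$.
\item For every odd $k$, the group $S_{4k}$ contains an interval of genus zero with $\mu(x,w)=2^{k-1}$ whose Kazhdan--Lusztig variety is toric.
\end{enumerate}
\end{maincor}

Counterexamples exist for every number of cycles $c\geq3$.
We do not decide whether the bound holds in the special cases $c=1$ and $c=2$; see Remark~\ref{rem:few.cycles}.

\subsection{Organization}
Section~\ref{s:intervals} computes the length and the genus of the intervals \eqref{eq:xw}.
Section~\ref{s:varieties} gives equations for their Kazhdan--Lusztig varieties and constructs the partial resolution.
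Theorem~\ref{thm:A} is completed in Section~\ref{s:IC}.
In Section~\ref{s:mu}, we prove Theorem~\ref{thm:B} and Corollary~\ref{cor:C}, tabulate the first examples, and record consequences for cells, extension groups and characteristic cycles.

\section{Bruhat intervals of genus zero}\label{s:intervals}

We fix a datum and the permutations \eqref{eq:xw}.
The aim of this section is to verify the hypotheses of the conjecture for $[x,w]$.
No restriction on $p$ and $r$ is needed here.

\subsection{Notation}\label{ss:notation}

Permutations are composed as functions, so right multiplication by a transposition exchanges two positions in one-line notation.
For $v\in S_m$ and $0\leq i,j\leq m$, set
\[
v[j]=\{v(1),\ldots,v(j)\},\qquad \rho_v(i,j)=\#\{b\in v[j]:b>i\}.
\]
Then $v\leq v'$ if and only if $\rho_v(i,j)\leq\rho_{v'}(i,j)$ for all $i,j$ \cite[Theorem~2.1.5]{BB}.
For $a<b$, the permutation $v\cdot(a\,b)$ covers $v$ if and only if $v(a)<v(b)$ and no position between $a$ and $b$ carries a value between $v(a)$ and $v(b)$ \cite[Lemma~2.1.4]{BB}.

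A position $a$ is \emph{removable} for $[v,v']$ if
\[
v(a)=v'(a)\quad\text{and}\quad\rho_v(v(a),a)=\rho_{v'}(v(a),a).
\]
Compression deletes such an entry from both permutations, and it preserves the length of the interval and its Kazhdan--Lusztig polynomial \cite{MW,War}.
The interval is uncompressible if it has no removable position.

The next lemma is well known; compare \cite[Section~4]{TW}.
It shows that connectedness of the transposition graph may equally be defined using any single maximal chain.

\begin{lemma}\label{lem:chains}
The edges coming from one maximal chain of a Bruhat interval span a graph on $\{1,\ldots,m\}$ with the same connected components as the transposition graph.
\end{lemma}

\begin{proof}
Bruhat intervals are shellable \cite{BW}, so any two maximal chains are joined by a sequence of maximal chains in which consecutive ones differ in one element.
Such a step replaces two transpositions $t_1,t_2$ by $t_3,t_4$, where $t_1t_2=t_3t_4\neq1$.
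For either pair of edges, the connected components are the cycles of this product.
Hence all maximal chains give the same components.
The lemma follows, since every covering relation lies on a maximal chain.
\end{proof}

\subsection{Rank functions and length}

For $0<l<k$, we have $2\leq N_l\leq N-2$.
Moreover, consecutive numbers $N_l$ differ by at least two.
The pairs of positions $\{p+N_l,p+N_l+1\}$ exchanged in \eqref{eq:xw} are therefore disjoint and contained in $\{p+2,\ldots,p+N-1\}$.
On this last set, $w'$ agrees with $x$.

\begin{lemma}\label{lem:initial}
For $1\leq j<m$, the set $w[j]$ is obtained from $x[j]$ by the following replacements.
\[
\begin{array}{l|l}
\text{index }j&\text{replacements}\\\hline
1\leq j\leq p&p+1-j\to p+N\\
j=p+t,\quad 0<t<N,\quad t\notin\{N_1,\ldots,N_{k-1}\}&1\to m\\
j=p+t,\quad t\in\{N_1,\ldots,N_{k-1}\}&1\to p+N-t,\quad p+N-t+1\to m\\
j=p+N+t,\quad 0\leq t<r&p+1\to m-t
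\end{array}
\]
Consequently $x<w$, and
\begin{equation}\label{eq:ranks}
\rho_w(p,p)=\rho_w(p+N,p+N)=1,\qquad
\rho_w(p+N-N_l,\,p+N_l)=N_l\quad(0\leq l\leq k).
\end{equation}
\end{lemma}

\begin{proof}
With $w'$ in place of $w$, the first, second and fourth rows are read off from \eqref{eq:xw}, and the second row holds for all $0<t<N$.
The sets $w[j]$ and $w'[j]$ differ only when $j=p+t$ with $t\in\{N_1,\ldots,N_{k-1}\}$.
There the value $w'(j)=p+N-t+1$ is replaced by $w'(j+1)=p+N-t$, which gives the third row.

The difference $\rho_w(i,j)-\rho_x(i,j)$ is the number of replacements $b\to b'$ at the index $j$ with $b\leq i<b'$.
It is nonnegative and not identically zero, so $x<w$.
By the table, it equals $1$ at $(p,p)$ and at $(p+N,p+N)$, where $\rho_x$ vanishes.
It equals $0$ at $(p+N-N_l,p+N_l)$ for $0\leq l\leq k$, where $\rho_x$ takes the value $N_l$.
\end{proof}

\begin{lemma}\label{lem:length}
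We have $d=\ell(w)-\ell(x)=2N+p+r-k-2$.
\end{lemma}

\begin{proof}
For each position $a$, we count the later positions that carry a smaller value.
\[
\begin{array}{l|c|c}
\text{position }a&x&w'\\\hline
1&p-1&p+N-1\\
2\leq a\leq p&p-a&p-a+1\\
p+1&N-1&N+r-1\\
p+t,\quad2\leq t\leq N-1&N-t&N-t+1\\
p+N&0&0\\
p+N+t,\quad1\leq t\leq r&r-t&r-t
\end{array}
\]
Thus $\ell(w')-\ell(x)=N+(p-1)+r+(N-2)$.
Each of the $k-1$ exchanges leading from $w'$ to $w$ removes one inversion.
\end{proof}

\subsection{The genus}

\begin{proposition}\label{prop:genus}
The interval $[x,w]$ is uncompressible, its transposition graph is connected, and $g(x,w)=0$.
The permutation $x^{-1}w$ has $c=N-k$ cycles, of which $N-2k$ are fixed points.
\end{proposition}

\begin{proof}
By \eqref{eq:xw}, the permutation $x^{-1}w'$ is the cycle
\[
1\mapsto p+1\mapsto p+N+1\mapsto p+N+2\mapsto\cdots\mapsto m\mapsto p+N\mapsto p\mapsto p-1\mapsto\cdots\mapsto1
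\]
of length $p+r+2$.
Hence $x^{-1}w$ consists of this cycle, $k-1$ transpositions, and $N-2k$ fixed points.
So $c=N-k$, and Lemma~\ref{lem:length} gives $d=m+c-2$.

A fixed point $a$ of $x^{-1}w$ is an index in the second row of Lemma~\ref{lem:initial}, and $1\leq x(a)<m$.
Therefore $\rho_w(x(a),a)=\rho_x(x(a),a)+1$, and $a$ is not removable.

For connectedness, it suffices to show that $\{a,b\}$ is an edge whenever $a<b$ lie in consecutive blocks.
Since $x$ decreases on each block, $x\cdot(a\,b)$ covers $x$.
Its rank function exceeds $\rho_x$ by one at the points $(i,j)$ with
\[
x(a)\leq i<x(b),\qquad a\leq j<b,
\]
and agrees with $\rho_x$ elsewhere.
So $x\cdot(a\,b)\leq w$ provided that, for each $a\leq j<b$, Lemma~\ref{lem:initial} replaces a value at most $x(a)$ by a value at least $x(b)$.

Suppose that $a\leq p<b\leq p+N$.
If $j\leq p$, then $p+1-j\leq x(a)$ and $x(b)\leq p+N$.
If $j=p+t$ with $t>0$, then $x(b)\leq p+N-t$, and we use the replacement of $1$.

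Suppose that $p<a\leq p+N<b$.
If $j=p+t$ with $t<N$, then $x(a)\geq p+N-t+1$, and we use the replacement that produces $m$.
If $j=p+N+t$ with $t\geq0$, then $p+1\leq x(a)$ and $x(b)\leq m-t$.
This covers all cases.
\end{proof}

In particular, when every $n_l$ equals $2$, the permutations $x$ and $w$ have no entry in common.

\section{Kazhdan--Lusztig varieties}\label{s:varieties}

In this section, we describe the Schubert variety of $w$ near the point $x$.
All varieties are complex and reduced.

\subsection{The transversal slice}\label{ss:slice}

Let $B$ and $B^-$ be the subgroups of upper and lower triangular matrices in $\mathrm{GL}_m$.
We represent $v\in S_m$ by the permutation matrix with ones in the positions $(v(a),a)$.
The Schubert variety $X_w=\overline{BwB}/B$ consists of the cosets $MB$ such that
\begin{equation}\label{eq:Schubert}
\rank M_{>i,\leq j}\leq\rho_w(i,j)\qquad\text{for all }i,j,
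\end{equation}
where $M_{>i,\leq j}$ is the submatrix in the rows $i+1,\ldots,m$ and the columns $1,\ldots,j$ \cite[Section~10.5]{Fulton}.
The \emph{Kazhdan--Lusztig variety} is
\[
\cN_{x,w}:=X_w\cap B^-xB/B.
\]
It has dimension $d$, and an open neighborhood of $xB$ in $X_w$ is isomorphic to $\cN_{x,w}\times\CC^{\ell(x)}$ \cite[Lemma~A.4]{KL79}; see also \cite[Section~3]{WY}.

For our permutation $x$, each point of $B^-xB/B$ has a unique representative
\begin{equation}\label{eq:M}
M=\begin{pmatrix}J_p&0&0\\A&J_N&0\\E&C&J_r\end{pmatrix},
\end{equation}
where $J_n$ is the $n\times n$ antidiagonal permutation matrix.
The matrices $A$, $C$ and $E$ are arbitrary, of sizes $N\times p$, $r\times N$ and $r\times p$.
Write $A_a$ for the $a$-th row of $A$ counted from the bottom, and $C_a$ for the $a$-th column of $C$ counted from the left.
Let $I_l=\{N_{l-1}+1,\ldots,N_l\}$, and define
\begin{equation}\label{eq:Z}
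Z:=\Big\{(A,C):\ \rank A\leq1,\ \ \rank C\leq1,\ \ \sum_{a\in I_l}C_aA_a=0\ \text{ for }1\leq l\leq k\Big\}.
\end{equation}
We will show that $\cN_{x,w}\simeq Z$.

\subsection{A partial resolution}

Let $\PP=\PP^{p-1}\times\PP^{r-1}$.
We regard a point of $\PP$ as a pair $(U,V)$, where $U$ is a line of row vectors of length $p$ and $V$ is a line of column vectors of length $r$.
Set
\[
\tZ:=\{(U,V,A,C)\in\PP\times Z:\ A_a\in U\text{ and }C_a\in V\text{ for all }a\},
\]
and let $\pi:\tZ\to Z$ be the projection.
For $n\geq2$, consider the quadric cone
\[
Q_n:=\Big\{(\alpha,\gamma)\in\CC^n\times\CC^n:\sum_a\alpha_a\gamma_a=0\Big\}.
\]
It is irreducible of dimension $2n-1$ and smooth away from its vertex.

\begin{lemma}\label{lem:bundle}
The projection $\tZ\to\PP$ is a Zariski locally trivial bundle with fiber $Q_{n_1}\times\cdots\times Q_{n_k}$.
The morphism $\pi$ is projective and surjective, and it is an isomorphism over
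\[
Z^\circ:=\{(A,C)\in Z:A\neq0,\ C\neq0\}.
\]
In particular, $\tZ$ and $Z$ are irreducible of dimension $d$.
\end{lemma}

\begin{proof}
Over a standard affine chart of $\PP$, choose generators $u$ of $U$ and $v$ of $V$ that depend algebraically on the point.
Write
\begin{equation}\label{eq:chart}
A_a=\alpha_au,\qquad C_a=\gamma_av.
\end{equation}
Then $C_aA_a=\alpha_a\gamma_a\,vu$, and the matrix $vu$ is nonzero.
The equations of $Z$ become $\sum_{a\in I_l}\alpha_a\gamma_a=0$ for $1\leq l\leq k$.
This proves the first assertion.
It follows that $\tZ$ is irreducible of dimension $p+r-2+\sum_l(2n_l-1)$, which equals $d$ by Lemma~\ref{lem:length}.

The morphism $\pi$ is projective because $\tZ$ is closed in $\PP\times Z$.
It is surjective by the rank conditions in \eqref{eq:Z}.
Over the nonempty open set $Z^\circ$, its inverse takes $U$ to be the row space of $A$ and $V$ to be the column space of $C$.
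\end{proof}

\subsection{Equations of the slice}

\begin{proposition}\label{prop:slice}
In the coordinates \eqref{eq:M}, the variety $\cN_{x,w}$ is defined by $E=0$ and $(A,C)\in Z$.
The point $xB$ corresponds to the origin.
If every $n_l$ equals $2$, then $\cN_{x,w}$ is an affine toric variety.
\end{proposition}

\begin{proof}
Let $M$ represent a point of $\cN_{x,w}$.
We apply \eqref{eq:Schubert} at the points listed in \eqref{eq:ranks}.
The points $(p,p)$ and $(p+N,p+N)$ give $\rank A\leq1$ and $\rank C\leq1$.
For $0\leq t\leq N$, we have
\[
M_{>p+N-t,\,\leq p+t}=\begin{pmatrix}A'&J_t\\E&C'\end{pmatrix},
\]
where $A'$ consists of the last $t$ rows of $A$ and $C'$ of the first $t$ columns of $C$.
Taking the Schur complement of $J_t$, we see that this matrix has rank
\[
t+\rank\Big(E-\sum_{a\leq t}C_aA_a\Big).
\]
By \eqref{eq:ranks}, it follows that $E=\sum_{a\leq N_l}C_aA_a$ for $0\leq l\leq k$.
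The case $l=0$ gives $E=0$, and the other cases give the remaining equations of $Z$.

Thus $\cN_{x,w}$ is a closed subvariety of $Z$.
Both have dimension $d$, and $Z$ is irreducible by Lemma~\ref{lem:bundle}.
Hence they are equal.

Now suppose that every $n_l$ equals $2$.
Rescale the columns of $A$ and the rows of $C$ arbitrarily.
Rescale also $A_a$ by $\sigma_a$ and $C_a$ by $\tau_a$, subject to $\sigma_{2l-1}\tau_{2l-1}=\sigma_{2l}\tau_{2l}$ for all $l$.
This defines an action of a torus on $Z$.
By \eqref{eq:chart}, it is transitive on the nonempty open set where all entries of $A$ and $C$ are nonzero.
Finally, $Z$ is normal because Schubert varieties are normal \cite{RR}.
\end{proof}

\section{Kazhdan--Lusztig polynomials}\label{s:IC}

We now compute $P_{x,w}(q)$ by applying the decomposition theorem to $\pi$.
The hypothesis $p,r\leq k$ enters only through the dimension estimate of Lemma~\ref{lem:small}.

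\subsection{Intersection complexes}\label{ss:IC}

Sheaves have coefficients in $\CC$, and direct images are derived.
For an irreducible variety $Y$ and a local system $\cL$ on a smooth dense open subset, let $\IC_Y(\cL)$ be the intersection complex whose restriction to that subset is $\cL$ in degree zero.
We omit $\cL$ when it is the constant sheaf.
We use the following standard facts; see \cite{BBD,dCM}.
\begin{enumerate}
\item The Verdier dual of $\IC_Y(\cL)$ is $\IC_Y(\cL^\vee)[2\dim Y]$.
\item If $\dim Y>0$, then the stalks of $\IC_Y$ vanish in degrees at least $\dim Y$.
\item We have $\IC_{Y\times Y'}\simeq\IC_Y\boxtimes\IC_{Y'}$.
\item For the affine cone over a smooth connected projective variety, the stalk of the intersection complex at the vertex is the primitive cohomology of that variety.
\end{enumerate}

If the stalk of a complex $K$ at a point $z$ lies in even degrees, we write
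\[
h(K,z):=\sum_j\dim\cH^{2j}(K)_z\,q^j.
\]
By the theorem of Kazhdan and Lusztig \cite{KL80} and Proposition~\ref{prop:slice},
\begin{equation}\label{eq:KL.stalk}
P_{x,w}(q)=h(\IC_Z,0).
\end{equation}
The variety $Q_n$ is the cone over a smooth quadric of dimension $2n-2$.
The primitive cohomology of this quadric is one-dimensional in degrees $0$ and $2n-2$ and vanishes in all other degrees.
Hence
\begin{equation}\label{eq:quadric}
h(\IC_{Q_n},z)=
\begin{cases}1+q^{n-1}&\text{if }z=0,\\1&\text{if }z\neq0.\end{cases}
\end{equation}

\subsection{Stalks of the direct image}

Set $K:=\pi_*\IC_{\tZ}$.
For a nonempty subset $L\subseteq\{1,\ldots,k\}$, let $Z_L\subset Z$ be the set of points $(0,C)$ such that
\[
L=\{l:C_a\neq0\text{ for some }a\in I_l\}.
\]
Define the set $Z'_L$ of points $(A,0)$ in the same way, using the rows of $A$.
The complement of $Z^\circ$ in $Z$ is the union of the origin and these locally closed sets.

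The set $Z_L$ is open in the variety of matrices of rank one with $r$ rows and $\sum_{l\in L}n_l$ columns.
Its dimension is therefore $r-1+\sum_{l\in L}n_l$, and
\begin{equation}\label{eq:codim}
\codim_ZZ_L=(p-1)+\sum_{l\in L}(n_l-1)+\sum_{l\notin L}(2n_l-1).
\end{equation}
The same formula holds for $Z'_L$ with $r$ in place of $p$.

\begin{lemma}\label{lem:stalks}
The stalks of $K$ lie in even degrees. We have $h(K,0)=F(q)$, and
\[
h(K,z)=
\begin{cases}
[p]\prod_{l\notin L}(1+q^{n_l-1})&\text{if }z\in Z_L,\\[3pt]
[r]\prod_{l\notin L}(1+q^{n_l-1})&\text{if }z\in Z'_L.
\end{cases}
\]
\end{lemma}

\begin{proof}
By proper base change, the stalk of $K$ at $z$ is the hypercohomology of the restriction of $\IC_{\tZ}$ to $\pi^{-1}(z)$.
The fiber is a point, $\PP^{p-1}$, $\PP^{r-1}$ or $\PP$, according as $z$ lies in $Z^\circ$, $Z_L$, $Z'_L$ or $\{0\}$.

In a trivialization \eqref{eq:chart}, the complex $\IC_{\tZ}$ is pulled back from $\IC_{Q_{n_1}}\boxtimes\cdots\boxtimes\IC_{Q_{n_k}}$.
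We may choose $u$ to depend only on $U$, and $v$ only on $V$.
Then the coordinates $(\alpha,\gamma)$ are constant along $\pi^{-1}(z)$.
So the cohomology sheaves of $\IC_{\tZ}$ are locally constant on the fiber.
They are constant because the fiber is simply connected.

These sheaves lie in even degrees by \eqref{eq:quadric}, and so does the cohomology of the fiber.
The hypercohomology spectral sequence therefore degenerates.
Thus $h(K,z)$ is the Poincar\'e polynomial of the fiber, multiplied by $1+q^{n_l-1}$ for each $l$ such that the $l$-th component of $(\alpha,\gamma)$ is the vertex of $Q_{n_l}$.
For $z=0$ this holds for every $l$.
For $z$ in $Z_L$ or $Z'_L$, it holds exactly when $l\notin L$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $p,r\leq k$.
Let $S$ be one of the sets $Z_L$ or $Z'_L$, and let $z\in S$.
Then $\cH^i(K)_z=0$ for all $i\geq\codim_ZS$.
\end{lemma}

\begin{proof}
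For $S=Z_L$, the highest nonzero degree of the stalk is $2(p-1)+\sum_{l\notin L}(2n_l-2)$ by Lemma~\ref{lem:stalks}.
Subtracting this from \eqref{eq:codim}, we obtain
\[
\sum_{l\in L}(n_l-1)+(k-|L|)-(p-1)\ \geq\ k-p+1\ \geq\ 1.
\]
For $S=Z'_L$, replace $p$ by $r$.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{thm:KL}
If $p,r\leq k$, then
\[
P_{x,w}(q)=\sum_{0\leq j<d/2}(F_j-F_{d-j})\,q^j.
\]
\end{theorem}

\begin{proof}
The morphism $\pi$ is projective and is an isomorphism over $Z^\circ$.
The decomposition theorem \cite{BBD} therefore gives
\begin{equation}\label{eq:decomposition}
K\simeq\IC_Z\oplus\bigoplus_{\beta}\IC_{Y_\beta}(\cL_\beta)[-\codim_ZY_\beta-t_\beta],
\end{equation}
where the $Y_\beta$ are irreducible closed subvarieties of $Z\setminus Z^\circ$, the $\cL_\beta$ are irreducible local systems, and the $t_\beta$ are integers.
Since $\pi$ is proper, $K[d]$ is Verdier self-dual.
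Hence the triples $(Y,\cL,t)$ and $(Y,\cL^\vee,-t)$ occur in \eqref{eq:decomposition} with the same multiplicity.

We claim that every $Y_\beta$ is the origin.
Otherwise, by this symmetry, there is a summand with $Y_\beta\neq\{0\}$ and $t_\beta\geq0$.
A dense open subset of $Y_\beta$ is contained in one of the sets $S$ of Lemma~\ref{lem:small}.
At a general point of $Y_\beta$, the summand gives a nonzero stalk of $K$ in degree
\[
\codim_ZY_\beta+t_\beta\geq\codim_ZS.
\]
This contradicts the lemma and proves the claim.

We now take stalks at the origin.
By \eqref{eq:KL.stalk} and Lemma~\ref{lem:stalks},
\[
F(q)=P_{x,w}(q)+\sum_jb_jq^j,
\]
where $b_j$ is the number of summands with $d+t_\beta=2j$.
Self-duality gives $b_j=b_{d-j}$.
Since $\deg P_{x,w}<d/2$, we have $b_j=F_j$ for $j\geq d/2$.
Therefore $b_j=F_{d-j}$ for $j<d/2$, as required.
\end{proof}

\section{Leading coefficients}\label{s:mu}

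We first extract $\mu(x,w)$ from Theorem~\ref{thm:KL} and choose data that prove Corollary~\ref{cor:C}.
We then give explicit examples and some consequences.

\subsection{The knapsack formula}

\begin{theorem}\label{thm:mu}
Suppose that $p,r\leq k$ and $p+r-k=2e+1$.
Then $\mu(x,w)$ is the number of subsets $L\subseteq\{1,\ldots,k\}$ with $\sum_{l\in L}(n_l-1)\leq e$.
\end{theorem}

\begin{proof}
The polynomial $F(q)$ is palindromic of degree $D=p+r-2+N-k$.
By Lemma~\ref{lem:length}, we have $D-(d-1)/2=e$.
Theorem~\ref{thm:KL} thus gives
\[
\mu(x,w)=F_{(d-1)/2}-F_{(d+1)/2}=F_e-F_{e-1}.
\]
This is the coefficient of $q^e$ in
\[
(1-q)F(q)=\frac{(1-q^p)(1-q^r)}{1-q}\prod_{l=1}^k\big(1+q^{n_l-1}\big).
\]
Since $p,r\leq k$, we have $2e+1\leq\min(p,r)$, and hence $e<\min(p,r)$.
So the factors $1-q^p$ and $1-q^r$ do not affect this coefficient.
Expanding the remaining expression gives the stated count.
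\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
All the intervals below have genus zero by Proposition~\ref{prop:genus}, and all have odd length.

Suppose first that $k\geq3$, $p=3$ and $r=k$.
Then $e=1$, and Theorem~\ref{thm:mu} gives
\begin{equation}\label{eq:e=1}
\mu(x,w)=1+\#\{l:n_l=2\}.
\end{equation}
For a positive integer $\nu$, take $k=\max(3,\nu-1)$.
Let $\nu-1$ of the $n_l$ equal $2$, and let the others equal $3$.
Then $\mu(x,w)=\nu$, which proves (1).

For $m\geq12$, the datum $(3,3;2,2,m-10)$ defines an interval in $S_m$.
It has $\mu(x,w)\geq3$ by \eqref{eq:e=1}, which proves (2).

Finally, let $k$ be odd, and take $p=r=k$ and $n_l=2$ for all $l$.
Then $m=4k$ and $e=(k-1)/2$, so
\[
\mu(x,w)=\sum_{i=0}^{(k-1)/2}\binom ki=2^{k-1}.
\]
The Kazhdan--Lusztig variety is toric by Proposition~\ref{prop:slice}.
This proves (3).
\end{proof}

\subsection{Explicit computations}

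\begin{example}\label{ex:S12}
Consider the datum $(3,3;2,2,2)$, with $x$ and $w$ as in \eqref{eq:S12}.
Here $\ell(x)=21$ and $\ell(w)=34$, and
\[
x^{-1}w=(1\ \,4\ \,10\ \,11\ \,12\ \,9\ \,3\ \,2)(5\ \,6)(7\ \,8).
\]
Thus $(m,d,c)=(12,13,3)$ and $g(x,w)=0$.
We have
\[
F(q)=(1+q+q^2)^2(1+q)^3=1+5q+12q^2+18q^3+18q^4+12q^5+5q^6+q^7.
\]
The summands supported at the origin contribute $q^6+q^7$.
Hence
\[
P_{x,w}(q)=1+5q+12q^2+18q^3+18q^4+12q^5+4q^6.
\]
\end{example}

Further values are listed in Table~\ref{tab:examples}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lccccc@{}}
\toprule
$(p,r;n_1,\ldots,n_k)$&$m$&$d$&$c$&$e$&$\mu(x,w)$\\
\midrule
$(3,3;2,2,2)$&$12$&$13$&$3$&$1$&$4$\\
$(3,3;2,2,3)$&$13$&$15$&$4$&$1$&$3$\\
$(3,3;2,3,3)$&$14$&$17$&$5$&$1$&$2$\\
$(3,4;2,2,2,2)$&$15$&$17$&$4$&$1$&$5$\\
$(3,5;2,2,2,2,2)$&$18$&$21$&$5$&$1$&$6$\\
$(5,5;2,2,2,2,2)$&$20$&$23$&$5$&$2$&$16$\\
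\bottomrule
\end{tabular}
\par\vspace{8pt}
\caption{Some intervals of genus zero with $\mu(x,w)>1$.}
\label{tab:examples}
\end{table}

\begin{remark}\label{rem:few.cycles}
For each $k\geq3$, the datum $(3,k;2,\ldots,2)$ gives a toric counterexample with $c=k$.
On the other hand, Theorem~\ref{thm:mu} gives $\mu(x,w)>1$ only when $e\geq1$.
This forces $k\geq3$, and so $c=N-k\geq3$.
Our construction therefore says nothing about intervals of genus zero for which $x^{-1}w$ has one or two cycles.
\end{remark}

\subsection{Cells, extensions and characteristic cycles}

Lanini and McNamara \cite{LM} showed that every Bruhat interval of a symmetric group has an interval pattern embedding into an interval whose endpoints lie in the same right cell.
Such embeddings preserve the length of the interval and its Kazhdan--Lusztig polynomial \cite{WY}.
By Corollary~\ref{cor:C}(1), every positive integer is therefore the leading coefficient of a pair of permutations in a common right cell.
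Likewise, by \cite[Section~8.15]{Hum}, every positive integer is the dimension of $\Ext^1$ between two simple modules in the principal block of category $\mathcal O$ for some $\mathfrak{sl}_m$.

Finally, the counterexamples share the property for which the Kashiwara--Saito singularity is known.

\begin{proposition}\label{prop:CC}
Let $x$ and $w$ be associated with a datum such that $d$ is odd and $\mu(x,w)\geq2$.
Then the singular support of $\IC_{X_w}$ contains the conormal bundle of the Schubert cell $BxB/B$.
In particular, the characteristic cycle of $\IC_{X_w}$ is reducible.
\end{proposition}

\begin{proof}
Let $\mathsf V\simeq B^-xB/B$ be the vector space of triples $(A,C,E)$, and let $n=\dim\mathsf V$.
By the local product structure in Subsection~\ref{ss:slice}, it suffices to show that the singular support of $\mathcal P:=\IC_Z[d]$ contains the cotangent space $T_0^*\mathsf V$.

Since $Z$ is a cone, $\mathcal P$ has a Fourier--Sato transform $\widehat{\mathcal P}$ on $\mathsf V^*$.
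We normalize the transform so that it preserves perverse sheaves \cite[Sections~3.7 and~10.3]{KSbook}.
Then $\widehat{\mathcal P}$ is simple, so $\widehat{\mathcal P}=\IC_Y(\cL)[\dim Y]$ for some irreducible $Y\subseteq\mathsf V^*$ and some irreducible local system $\cL$.
The transform of the skyscraper sheaf $\CC_0$ is $\CC_{\mathsf V^*}[n]$.
Hence
\[
\mu(x,w)=\dim\Ext^1(\mathcal P,\CC_0)
=\dim\Ext^1\big(\widehat{\mathcal P},\CC_{\mathsf V^*}[n]\big)
=\dim\mathbb H^{1-\codim Y}\big(Y,\IC_Y(\cL^\vee)\big).
\]
The last group vanishes if $\codim Y\geq2$.
If $\codim Y=1$, it is the space of global sections of $\cL^\vee$, which has dimension at most one.
Thus $Y=\mathsf V^*$.

By \cite[Theorem~5.5.5]{KSbook}, the singular support of $\mathcal P$ then projects onto $\mathsf V^*$.
Each of its components has dimension $n$ and is stable under scaling in $\mathsf V$.
A component other than $T_0^*\mathsf V$ therefore has positive-dimensional general fibers over its image in $\mathsf V^*$, so it cannot dominate $\mathsf V^*$.
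It follows that $T_0^*\mathsf V$ is a component.
\end{proof}

\end{document}
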